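\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\SO}{\mathcal{O}}
\newcommand{\SA}{\mathcal{A}}
\newcommand{\SE}{\mathcal{E}}
\newcommand{\SN}{\mathcal{N}}
\newcommand{\SQ}{\mathcal{Q}}
\newcommand{\ST}{\mathcal{T}}
\newcommand{\SY}{\mathcal{Y}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\FM}{\mathfrak{M}}
\newcommand{\Mbar}{\overline{\mathfrak{M}}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\spn}{\operatorname{sp}}
\newcommand{\step}[1]{\par\medskip\noindent\textit{\textbf{#1}}\par\smallskip}

\newtheorem{proposition}{Proposition}[section]
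\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}

\title[Moduli of quadric bundles]{Components and Universal Families for Moduli of Quadric Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{Mathematics Subject Classification: Primary 14D20, Secondary 14D22, 14H60}

\begin{document}

\begin{abstract}
A quadric bundle on a curve is a vector bundle with a nonzero quadratic form taking values in a fixed line bundle. In rank three these are the conic bundles of G\'omez and Sols. For curves of genus at least two, and for every rank, degree, line bundle and stability parameter, we decide when the moduli space is nonempty and when it is connected, and we list all its irreducible components. Some components have excess dimension, and some are nowhere reduced. We also determine exactly when the stable locus is a fine moduli space.
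\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to describe the moduli spaces of conic bundles of G\'omez and Sols \cite{G-S}, and their analogues of higher rank, with no restriction on the rank, the degrees or the stability parameter.

We fix a smooth connected projective complex curve $X$ of genus $g$, a line bundle $L$ of degree $\ell$ on $X$, integers $r>0$ and $d$, and a rational number $\tau>0$. We write
$$
h=g-1,\qquad \delta=r\ell-2d,\qquad \alpha=\frac{d-2\tau}{r},\qquad
\nu(r,\delta)=\frac{r(r-1)h+(r+1)\delta}{2}.
$$
For a sheaf $F$ we put $\deg_\alpha F=\deg F-\alpha\rk F$ and $\mu(F)=\deg F/\rk F$.

\begin{definition}
A quadric bundle of type $(r,d,L)$ consists of a vector bundle $E$ of rank $r$ and degree $d$ and a nonzero map $Q:\Sym^2E\to L$. It is called generically nondegenerate if $\det Q\neq0$. In that case the divisor of $\det Q$, of degree $\delta$, is its discriminant, and $Q$ has simple degenerations if this divisor is reduced.
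\end{definition}

Our isomorphisms preserve $Q$. Allowing $Q$ to be rescaled, as in \cite{G-S}, gives the same isomorphism classes. Note that $\deg_\alpha E=2\tau$.

\begin{definition}
For subbundles $A,B\subset E$ put
$$
f(A,B)=\deg_\alpha A+\deg_\alpha B-\deg_\alpha E .
$$
Then $(E,Q)$ is semistable if $f(A,B)\le0$ whenever $A\subset B$ and $Q(A,B)=0$. It is stable if moreover equality holds only for $(A,B)=(0,E)$.
\end{definition}

The pairs $(0,E')$, $(E',E')$ and $(E',E)$ give condition (ss.1) of \cite{G-S}, and the critical filtrations in rank three give (ss.2). In arbitrary rank this is the stability condition of Schmitt \cite{S1,S2}, in the simplified form of \cite{L-P} (see also \cite[\S3]{O}).

As in \cite{G-S}, a family over a scheme $S$ is a vector bundle $\SE$ on $X\times S$ with a map $\Sym^2\SE\to L\boxtimes H$, where $H$ is a line bundle on $S$. Families are taken up to isomorphism and up to twisting by line bundles on $S$. The functor of semistable families has a projective coarse moduli space $\Mbar=\Mbar_\tau(r,d,L)$, with an open subscheme $\FM=\FM_\tau(r,d,L)$ of stable objects. This is proved in \cite[Theorem I]{G-S} for $r\le3$ and in \cite{S1,S2} for all $r$. We say that $\FM$ is fine if it represents the functor of stable families.

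\begin{thmI}
Let $g\ge2$, and let $r,d,L,\tau$ be arbitrary.

(i) $\Mbar$ is nonempty if and only if $\delta\ge0$, and then $\FM$ is nonempty. If $\delta>0$, both $\Mbar$ and $\FM$ are connected. If $\delta=0$, then $\Mbar$ is disconnected.

(ii) Let $\delta\ge0$. Then $\FM$ is a fine moduli space exactly in the following cases:
\begin{itemize}
\item[(a)] $r=1$;
\item[(b)] $r\ge2$, $\gcd(r,d)=1$ and $2\rho\tau\le1$, where $0<\rho<r$ and $\rho d\equiv1\pmod r$;
\item[(c)] $r=2$ and $d=\ell$ is odd.
\end{itemize}

(iii) Let $\delta>0$. The closure of the set of generically nondegenerate quadric bundles is an irreducible component of $\Mbar$ of dimension $\nu(r,\delta)$, called the main component. A universal family exists on some nonempty open subset of it if and only if $r$ or $d$ is odd.
\end{thmI}

Part (ii) corrects \cite[Theorem I]{G-S}, which in the arXiv version asserts that $\FM$ is always fine. The obstruction comes from stable orthogonal direct sums. Stable objects with extra automorphisms are known in rank two \cite[\S5]{O}.

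The other components consist of degenerate objects. Let $\SN(k,n)$ be the stack of generically nondegenerate quadric bundles $(F,q)$ of rank $k$ with discriminant of degree $n$. By proposition \ref{nondeg}, it is nonempty if and only if $n\ge0$ and $n\equiv k\ell\pmod2$, and then it is connected if $n>0$.

For each $\lambda\ge0$ with $\lambda\equiv\ell\pmod 2$, the stack $\SN(2,0)$ has one \emph{split} component, formed by the hyperbolic bundles
$$
F=M_1\oplus M_2,\qquad M_1\otimes M_2\cong L,\qquad \deg M_1-\deg M_2=\lambda .
$$
The number of nonsplit connected components of $\SN(k,0)$ is
\begin{equation}\label{table}
\begin{array}{c|ccc}
 & k=1 & k=2 & k\ge3\\ \hline
\ell\text{ even} & 2^{2g} & 2(2^{2g}-1) & 2^{2g+1}\\
\ell\text{ odd},\ k\text{ even} & & 2^{2g}-1 & 2^{2g}
\end{array}
\end{equation}
For every nonsplit component of any $\SN(k,n)$ we put $\lambda=0$.

\begin{definition}
Let $N$ be the kernel of $Q:E\to E^\vee\otimes L$, and let $q$ be the induced form on $F=E/N$. Given $0\le s<r$ and a connected component $\Gamma$ of $\SN(r-s,n)$, the stratum $\Sigma(s,n,\Gamma)$ consists of the quadric bundles of type $(r,d,L)$ with $\rk N=s$ and $(F,q)\in\Gamma$. Its virtual codimension is
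$$
c(s,n)=\frac{(s-1)n+(s+1)(\delta-sh)}{2}.
$$
\end{definition}

For $s=0$ it is understood that $n=\delta$, so that $c=0$.

\begin{thmII}
Let $g\ge2$ and $\delta>0$. Taking closures of images in $\Mbar$ gives a bijection onto the set of irreducible components other than the main one, from the set of strata $\Sigma(s,n,\Gamma)$ with $1\le s<r$ and
\begin{align}
r(n+2\lambda)+4s\tau&\le(r-s)\delta, \tag{c.1}\\
(s-1)n+(s+1)\delta&\le s(s+1)h, \tag{c.2}\\
(s-1)n+\delta&\le 2sh+(s-2)p. \tag{c.3}
\end{align}
Here $p\in\{0,1\}$ is the residue of $n+\ell$ modulo $2$.

Such a component meets $\FM$ if and only if (c.1) is strict. It then has dimension $\nu(r,\delta)-c(s,n)$, and at its general point the tangent space of $\FM$ has dimension $\nu(r,\delta)-c(s,n)+sn$. In particular, $\FM$ is generically reduced along it if and only if $n=0$.
\end{thmII}

Theorem II gives a necessary and sufficient condition for irreducibility (corollary \ref{irred}). For instance, $\Mbar$ is irreducible for all $\tau$ if $\delta>(r-1)(g-1)$, and this bound is optimal when $\ell$ is even.

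G\'omez and Sols \cite[\S3.1]{G-S} proved that for $r\le3$ the space $\Mbar$ is irreducible or empty once $\ell$ exceeds an unspecified constant depending on $X,r,d,\tau$. The closest later work is that of Gothen and Oliveira \cite{G-O}. For $r=2$ they prove connectedness when $\delta>2g-2$, and when $\delta>0$ and $\tau$ is large. In arbitrary rank, Oliveira \cite{O} shows that $\delta\ge0$ is necessary, studies the map to the moduli space of vector bundles for small $\tau$, and identifies the case $\delta=0$ with that of orthogonal bundles.

We do not use wall-crossing. In section \ref{strat} we find the components of the stack of all quadric bundles, by deciding when a degenerate form deforms to one of higher rank. In section \ref{main} we decide which of them contain semistable points and prove both theorems. Section \ref{props} gives consequences, and treats emptiness and irreducibility for $g\le1$.

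\section{Stratification by the kernel}\label{strat}

Let $\SQ$ be the algebraic stack of all quadric bundles of type $(r,d,L)$. The first order deformations of $(E,Q)$ form the space $\HH^1$ of the complex
\begin{equation}\label{complex}
\sEnd\,E\longrightarrow\Sym^2E^\vee\otimes L,\qquad u\mapsto Q(u\,\cdot,\cdot)+Q(\cdot,u\,\cdot),
\end{equation}
and the obstructions lie in $\HH^2$ (see \cite[\S2]{G-O}). By Riemann--Roch the Euler characteristic of this complex is $-\nu(r,\delta)$. We write $K$ for the function field of $X$. The genus is arbitrary until proposition \ref{numerical}.

\subsection{Generically nondegenerate bundles}

For $n=0$ the next proposition amounts to the known classification of orthogonal bundles (compare \cite{R,C-H}). The argument in rank at least three is the classical spinor genus argument of Eichler and Kneser.

\begin{proposition}\label{nondeg}
The stack $\SN(k,n)$ is nonempty if and only if $n\ge0$ and $n\equiv k\ell\pmod2$. In that case it is smooth of dimension $\nu(k,n)$. The forms with simple degenerations are dense, and on them the discriminant map to $\Sym^nX$ is smooth. If $n>0$ the stack is irreducible. If $n=0$ its components are the split ones and those counted in \eqref{table}.
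\end{proposition}

\begin{proof}
The conditions on $n$ are clearly necessary. If they hold and $k=1$, take a square root of $L(-D)$ with $D$ effective of degree $n$. If $k=2$, take the hyperbolic pairing on $\SO_X\oplus L(-D')$ with $D'$ effective of degree $n/2$. For larger $k$, add hyperbolic planes $\SO_X\oplus L$.

For $(F,q)\in\SN(k,n)$ the cokernel $\ST$ of \eqref{complex} is torsion. Hence $\HH^2=0$, which gives smoothness and the dimension. Since $X$ is a curve, $\HH^1\to H^0(\ST)$ is onto. The fibre of $\ST$ at $x$ is the space of quadratic forms on $\ker q(x)$, which is the normal space to the matrices of the same rank as $q(x)$. So the locus of corank $j$ in $\SN(k,n)\times X$ has codimension $j(j+1)/2$, and a general $q$ has corank at most one everywhere.

At such a $q$, with discriminant $D$, the map $\ST\to\SO_D(D)$ given by $\dot q\mapsto\operatorname{tr}(q^{-1}\dot q)$ is onto. It induces the differential of the discriminant map, which is therefore smooth at $q$. It follows that simple degenerations are dense.

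Consider now the pairs $(\Lambda,D)$ with $D\in\Sym^nX$ and $\Lambda^2\cong L^k(-D)$. They form an \'etale cover of $\Sym^nX$ of degree $2^{2g}$, pulled back from multiplication by $2$ on the Jacobian. For $n>0$ the cover is connected, because $\pi_1(\Sym^nX)\to H_1(X,\ZZ)$ is onto. The map $(F,q)\mapsto(\det F,D)$ from the forms with simple degenerations to this cover is smooth, hence open. It remains to show that its fibres are connected when $D\ne0$, and to count their components when $D=0$. For $k=1$ each fibre has one point.

\step{Case $k=2$}

Since $F^\vee\cong F\otimes\Lambda^{-1}$, the form $q$ is a traceless map $F\to F\otimes\Lambda^{-1}L$. Its spectral curve is the smooth double cover $Y\to X$ defined by $(\Lambda,D)$. This cover is disconnected only if $D=0$ and $\Lambda\cong L$, and then we get the split components.

Otherwise the spectral correspondence \cite[Proposition 3.6]{BNR} identifies the fibre with $\Nm^{-1}(L)\subset\Pic Y$, modulo the covering involution $\iota$. By \cite{M1,M2}, $\ker\Nm$ is connected if $D\neq0$. If $D=0$ it has two components, and $M\otimes\iota^*M^{-1}$ is in the identity component if and only if $\deg M$ is even. For $M\in\Nm^{-1}(L)$ we have $\deg M=\ell$, and the assertions follow.

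\step{Case $k\ge3$}

Let $F$ and $F'$ be in the same fibre. By Tsen's theorem, forms over $K$ of dimension at least three are isotropic, so forms over $K$ are classified by dimension and determinant. We may therefore identify the generic fibres of $F$ and $F'$ with one isotropic quadratic space $F_K$.

Over the completed local ring at $x$, with parameter $z$, both forms are $\langle1,\dots,1\rangle$ if $x\notin D$, and $\langle1,\dots,1,z\rangle$ if $x\in D$. Hence the completed stalks satisfy $\widehat F'_x=\sigma_x\widehat F_x$ for isometries $\sigma_x$ over $K_x=\CC((z))$, almost all equal to $1$. Since $\widehat F_x$ is preserved by a reflection, we may assume $\det\sigma_x=1$. Let $\spn(\sigma_x)\in K_x^*/K_x^{*2}=\ZZ/2$ be the spinor norm, and put $w=\sum_x\spn(\sigma_x)$.

Suppose $w=0$. As $\Pic^0X$ is divisible, some $\varphi\in K^*$ has order congruent to $\spn(\sigma_x)$ at every $x$. As $F_K$ is isotropic, $\varphi$ is the spinor norm of a rotation of $F_K$. Applying this rotation to $F'$, we may assume that all $\spn(\sigma_x)$ vanish. For an isotropic space of dimension at least three in characteristic zero, the rotations of trivial spinor norm are generated by Eichler transformations, which are unipotent \cite[\S6.4]{H-O}. Write $\sigma_x=\prod_i\exp(u_{x,i})$ with $u_{x,i}$ nilpotent and skew-adjoint. The lattices $\prod_i\exp(tu_{x,i})\widehat F_x$ define a family over the affine line, which joins $F$ to $F'$ inside the fibre.

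If $D\ne0$ we can always arrange $w=0$. Indeed, at $x\in D$ the product of the reflections in the first and last basis vectors preserves $\widehat F_x$ and has spinor norm $z$.

We can also arrange $w=0$ if $\ell$ is odd. Let $R$ be the reflection in an anisotropic vector $v\in F_K$. Let $R_x$ be the reflection in a vector of $\widehat F_x$ whose norm generates $L$ at $x$, with $R_x=R$ for almost all $x$. Replace $F'$ by $RF'$ and $\sigma_x$ by $R\sigma_xR_x$. This adds to $w$ the degree of the rational section $q(v,v)$ of $L$, which is $\ell$.

Finally, let $D=0$ and let $\ell$ be even. Since $w$ is additive, the fibre has at most two components. After twisting by a square root of $L^{-1}$ we are dealing with $\mathrm O(k,\CC)$-bundles. For each determinant both values of the second Stiefel--Whitney class occur \cite{R}, so there are exactly two components.
\end{proof}

\subsection{Deformations that raise the rank}

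\begin{definition}
Let $N$ be a vector bundle and $D$ a reduced effective divisor. A transverse form for $(N,D)$ is a nonzero map $a:\Sym^2N\to L(D)$ which has rank at most one at every point of $D$.
\end{definition}

Thus $a$ is an $L$-valued form with at most simple poles on $D$, whose residues have rank at most one. In a family of pairs $(N,D)$ the existence of a transverse form is a closed condition, because transverse forms up to scalar form a scheme that is proper over the base.

\begin{proposition}\label{deform}
Let $(E,Q)$ have kernel $N$, and suppose that its quotient $(F,q)$ has rank $k$ and reduced discriminant $D$.

(i) If a deformation of $(E,Q)$ over $\CC[[t]]$ has generic rank $k$, then its kernel is a subbundle. Hence it stays in the same stratum.

(ii) If some deformation has generic rank larger than $k$, then $(N,D)$ has a transverse form.

(iii) If $(N,D)$ has a transverse form of generic rank $j$, then some deformation has generic rank at least $k+j$.
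\end{proposition}

\begin{proof}
Take a deformation, and work in the local ring of $X\times\operatorname{Spec}\CC[[t]]$ at a closed point $x$. After splitting off a unimodular summand of rank $k-1$, the form has matrix
$$
\begin{pmatrix}u&b\\ b^{T}&w\end{pmatrix},\qquad b\equiv0,\quad w\equiv0\pmod t .
$$
Here $b$ is a row, and the second block corresponds to $N$. If $x\notin D$, then $u$ is a unit. If $x\in D$, then $(u,t)$ is a regular system of parameters. Put $\Delta=uw-b^Tb$.

If the generic rank is $k$, then $\Delta=0$. So $u$ divides the square of each entry of $b$, and therefore divides $b$. A change of basis makes $b=0$, and then $w=0$. This proves (i).

Otherwise $\Delta=t^m\Delta'$ with $m\ge1$ and $\Delta'\not\equiv0\pmod t$. Let $a$ be the reduction of $\Delta'/u$ modulo $t$. Neither $m$ nor the rational form $a$ on $N$ depends on $x$ or on the basis. Indeed, over the discrete valuation ring of the special fibre, $t^m$ is the first nonunit elementary divisor of $Q$. Moreover $a$ is induced by $t^{-m}Q$ on the vectors $v$ with $Q(v,\cdot)\equiv0\pmod{t^m}$.

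So $a$ is a nonzero map $\Sym^2N\to L(D)$. For $x\in D$ we have $t^m\Delta'\equiv-b^Tb\pmod u$. Hence the $2\times2$ minors of $\Delta'$ vanish modulo $u$, and in particular at $x$. This proves (ii).

For (iii), choose a splitting $E_K=N_K\oplus F_K$ which is regular outside a finite set $D'$ disjoint from $D$. For $x\in D'$ we have $E_x=(1+\eta_x)(N_x\oplus F_x)$ with $\eta_x\in\Hom(F_K,N_K)$. Give $N_K\oplus F_K$ the form
$$
Q_t=t^2a\oplus q .
$$
Over each ring $\CC[t]/t^m$ we define a vector bundle by applying an automorphism $\sigma_x$ of the generic fibre to the stalk of $N\oplus F$ at $x$. We take $\sigma_x=1$ for $x\notin D\cup D'$.

For $x\in D'$, define $\eta_x^\dagger:N_K\to F_K$ by $q(\eta_x^\dagger v,y)=a(v,\eta_xy)$. Then $\eta_x-t^2\eta_x^\dagger$ is skew-adjoint for $Q_t$, and its square is divisible by $t^2$. Put $\sigma_x=\exp(\eta_x-t^2\eta_x^\dagger)$. This is an isometry of $Q_t$ which reduces to $1+\eta_x$ modulo $t$. So $Q_t$ is regular on the new stalk.

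For $x\in D$, trivialize $L$ near $x$ and diagonalize $q$. Let $y_0$ be the basis vector for which $z=q(y_0,y_0)$ is a local parameter. The rank condition lets us write $a=a_0-b^2/z$, with $a_0$ regular and $b\in N_x^\vee$. Let $\sigma_x$ be the identity on $F_K$, and put $\sigma_xv=v+t\,b(v)y_0/z$ for $v\in N_K$. For $v,v'\in N_x$ and $y\in F_x$, the values
$$
Q_t(\sigma_xv,\sigma_xv')=t^2a_0(v,v'),\qquad Q_t(\sigma_xv,y)=t\,b(v)\,q(y_0,y)/z
$$
are regular.

We obtain compatible deformations of $(E,Q)$ of all orders. By Grothendieck's existence theorem they come from a deformation over $\CC[[t]]$. Outside $D\cup D'$ the form is $t^2a\oplus q$ modulo $t^m$. So for large $m$ some minor of size $k+j$ is nonzero.
\end{proof}

\subsection{Components of the stack}

Let $\Sigma=\Sigma(s,n,\Gamma)$ and $k=r-s$. On $\Sigma$ the kernel has degree
$$
e=\frac{s\ell-\varepsilon}{2},\qquad\text{where }\varepsilon=\delta-n .
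$$
We regard $\Sigma$ as the stack of extensions $0\to N\to E\to F\to0$ with $(F,q)\in\Gamma$. It is a vector bundle stack over the product of $\Gamma$ and the stack of bundles of rank $s$ and degree $e$. Hence it is smooth and irreducible. Since $-\chi(F^\vee\otimes N)=ksh+(k\varepsilon-sn)/2$, we find
\begin{equation}\label{dim}
\dim\Sigma=s^2h+\nu(k,n)-\chi(F^\vee\otimes N)=\nu(r,\delta)-c(s,n).
\end{equation}
Riemann--Roch also gives
\begin{equation}\label{chi}
c(s,n)=sn+\chi(\Sym^2N^\vee\otimes L).
\end{equation}

The map $\Sigma\to\SQ$ is injective on points and preserves automorphism groups, so the closure $\overline\Sigma$ of its image has the same dimension. The strata cut every open substack of finite type into finitely many constructible sets. Therefore every irreducible component of $\SQ$ is some $\overline\Sigma$.

\begin{lemma}\label{lower}
If $\overline\Sigma$ is a component of $\SQ$, then $c(s,n)\le0$.
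\end{lemma}

\begin{proof}
Locally on the stack of vector bundles, which is smooth of dimension $r^2h$, the cohomology of $\Sym^2E^\vee\otimes L$ is computed by a map of vector bundles $V^0\to V^1$. So $\SQ$ is locally cut out by $\rk V^1$ equations in the total space of $V^0$. Its components then have dimension at least $r^2h+\chi(\Sym^2E^\vee\otimes L)=\nu(r,\delta)$. Now apply \eqref{dim}.
\end{proof}

Let $\Sigma^\circ\subset\Sigma$ be the open set where the discriminant $D$ of $q$ is reduced and $(N,D)$ has no transverse form.

\begin{lemma}\label{circ}
A point of $\Sigma^\circ$ lies on exactly one irreducible component of $\SQ$, namely $\overline\Sigma$. If $\Sigma^\circ$ is empty, then $\overline\Sigma$ is not a component.
\end{lemma}

\begin{proof}
A point of $\Sigma^\circ\cap\overline{\Sigma'}$ has a deformation over $\CC[[t]]$ with generic fibre in $\Sigma'$. Parts (i) and (ii) of proposition \ref{deform} give $\Sigma'=\Sigma$. If $\Sigma^\circ$ is empty, part (iii) shows that a general point of $\Sigma$ is a limit of forms of rank larger than $k$. These are not in $\overline\Sigma$, so $\overline\Sigma$ is not a component.
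\end{proof}

\begin{proposition}\label{numerical}
Let $g\ge2$ and $s\ge1$. Then $\overline\Sigma$ is an irreducible component of $\SQ$ if and only if (c.2) and (c.3) hold.
\end{proposition}

\begin{proof}
Condition (c.2) says that $c(s,n)\le0$. Condition (c.3) says that $c(s,n)\le c(s-1,p)$.

\step{A component satisfies (c.2) and (c.3)}

The first condition is lemma \ref{lower}. Suppose that (c.3) fails, and take any $(N,D)$. Let $M$ be a line bundle of degree $m=(\ell+n-p)/2$. Then
$$
2\chi(N^\vee\otimes M)=(s-1)n+\delta-sp-2sh>-2p .
$$
We claim that $M$ can be chosen so that there are nonzero maps $N\to M$ and $M^2\to L(D)$. If $p=0$, then $\chi>0$ and any square root of $L(D)$ will do.

If $p=1$, then $\chi\ge0$. So the set of $M\in\Pic^mX$ with $H^0(N^\vee\otimes M)\ne0$ is either everything, or the support of a divisor numerically equivalent to $s$ times the theta divisor. Such a divisor is ample. In both cases the set meets the complete curve formed by the square roots of $L(D-x)$, $x\in X$. This proves the claim.

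The composition $\Sym^2N\to M^2\to L(D)$ is a transverse form. Thus $\Sigma^\circ$ is empty, and $\overline\Sigma$ is not a component.

\step{Conditions (c.2) and (c.3) give a component}

Assume (c.2), and suppose that $\overline\Sigma$ is properly contained in a component $\overline{\Sigma'}$, with invariants $s',n'$. Then $c(s',n')<c(s,n)\le0$, so $s'\geq 1$. Semicontinuity gives $s'\le s$. Proposition \ref{deform}(i), applied at a general point of $\Sigma$, excludes $s'=s$. We will show that
\begin{equation}\label{compare}
c(s-1,p)\le c(s',n'),
\end{equation}
which contradicts (c.3).

If $s'=s-1$, then $n'\equiv(k+1)\ell\equiv p\pmod2$. So $n'\ge p$, and \eqref{compare} follows.

If $s'\le s-2$, put $\phi(j)=(j+1)(\delta-jh)$. We have $\phi(s')\le2c(s',n')<0$, so $\delta<s'h$. For $j\ge s'$ this gives
$$
\phi(j+1)-\phi(j)=\delta-2(j+1)h<-(j+2).
$$
Therefore
$$
2c(s-1,p)\le s-2+\phi(s-1)<\phi(s-2)\le\phi(s')\le2c(s',n'),
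$$
which proves \eqref{compare}.
\end{proof}

\section{Stability and proof of the main theorems}\label{main}

In \ref{generic} we find the strata that contain semistable points. In \ref{sequiv} we pass from the stack to the moduli space, and in \ref{univ} we study universal families.

\subsection{Generic stability theorems}\label{generic}

We will use the holomorphic triples of Bradlow and Garc\'{\i}a-Prada \cite{B-G}. For a map of vector bundles $T=(W_1\to W_2)$ put
$$
\theta(T)=\deg_\alpha W_1-\deg_\alpha(W_2^\vee\otimes L).
$$
A triple with $\theta(T)=0$ is semistable (resp.\ stable) if $\theta\le0$ (resp.\ $\theta<0$) on its nonzero proper subtriples. This is slope stability with parameter $\ell-2\alpha$. As usual, these semistable triples form an abelian category whose simple objects are the stable ones. The duality $T\mapsto(W_2^\vee\otimes L\to W_1^\vee\otimes L)$ preserves stability.

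The triple $T(E,Q)=(E\to E^\vee\otimes L)$ has $\theta=0$. Its saturated subtriples are the $(A\to(E/B)^\vee\otimes L)$ with $Q(A,B)=0$, and for them $\theta=f(A,B)$.

\begin{lemma}\label{triples}
(i) $(E,Q)$ is semistable if and only if $T(E,Q)$ is. If $T(E,Q)$ is stable, so is $(E,Q)$.

(ii) Let $E$ be a semistable bundle and let $\rk A+\rk B\le r$. Then $f(A,B)\le0$. If $E$ is stable, equality holds only for $(0,E)$ and $(E,0)$.

(iii) If $Q$ is generically nondegenerate and $E$ is semistable (resp.\ stable), so is $T(E,Q)$.
\end{lemma}

\begin{proof}
If $Q(A,B)=0$ and $B'$ is the saturation of $A+B$, then $Q(A\cap B,B')=0$ and $f(A,B)\le f(A\cap B,B')$. This gives (i). Part (ii) follows from $\deg_\alpha A\le2\tau\rk A/r$ and the same inequality for $B$. For (iii), note that $Q(A,B)=0$ forces $\rk A+\rk B\le r$.
\end{proof}

The next lemma is a variant of Lange's conjecture on the stability of general extensions, which was proved by Russo and Teixidor \cite{R-T}. Their theorem does not apply here, because our bundles carry quadratic forms and need not be general. We adapt instead the usual infinitesimal proof that a general vector bundle is stable.

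Let $\Sigma=\Sigma(s,n,\Gamma)$, with $\varepsilon>0$ if $s>0$. Let $\SY$ be the stack of points of $\Sigma$ together with a generically nondegenerate form $a:\Sym^2N\to L$; for $s=0$ we put $\SY=\Gamma$. For $s>0$ it is a vector bundle stack over $\SN(s,\varepsilon)\times\Gamma$. By proposition \ref{nondeg}, $\SY$ is nonempty, smooth and irreducible.

If $\Gamma$ is split, let $E_i\subset E$ be the preimage of $M_i$. The subbundles $0,N,E$, together with $E_1,E_2$ in the split case, will be called \emph{distinguished}.

\begin{lemma}\label{lange}
Let $P'\subsetneq P''$ be distinguished, and put $P=P''/P'$. Suppose that $\mu(P_0/P')<\mu(P)$ for every distinguished $P_0$ with $P'\subsetneq P_0\subsetneq P''$. Then, at a general point of $\SY$, the bundle $P$ is stable if $g\ge2$ and semistable if $g=1$.
\end{lemma}

\begin{proof}
We restrict to the open set where $a$ and $q$ have simple degenerations. Let $\fg\subset\sEnd\,E$ be the sheaf of endomorphisms that preserve $N$ and are skew-adjoint on $N$ and on $F$.

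The $\fg$-invariant subbundles of $E$ are exactly the distinguished ones. Indeed, $\fg$ contains $\sHom(F,N)$, so an invariant subbundle either lies in $N$ or contains it. The standard representation of an orthogonal Lie algebra over $K$ is irreducible, except for a hyperbolic plane, where the two isotropic lines are invariant. A generically hyperbolic plane with reduced discriminant has discriminant zero, and is split. This does not happen for $N$, because $\varepsilon>0$.

Suppose the lemma is false. Then we can find a smooth irreducible variety $S$, a smooth morphism $S\to\SY$, and a subbundle $\SA$ of the family of bundles $P$ on $X\times S$, with the following property. Each fibre $A$ is the maximal destabilizing subbundle of an unstable $P$, or else $g\ge2$ and each $A$ is a nonzero proper subbundle of the same slope in a semistable $P$. To obtain $S$, choose $A$ over the geometric generic point of a chart of $\SY$ and spread it out.

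Tensor products of semistable bundles are semistable. So every nonzero subsheaf $\fn$ of $\sHom(A,P/A)$ has degree $<0$ in the first case and degree $\le0$ in the second. In both cases
\begin{equation}\label{negative}
\chi(\fn)<0 .
\end{equation}

Let $G$ be the identity component of $(\mathrm O(s)\times\mathrm O(k))\ltimes\Hom(\CC^k,\CC^s)$. It has finitely many orbits on the subspaces of $\CC^s\oplus\CC^k$. To see this, note that $\Hom(\CC^k,\CC^s)$ is transitive on the subspaces with given intersection with $\CC^s$ and given image in $\CC^k$, and apply Witt's theorem.

\'Etale locally on a dense open subset of $X\times S$, the data $(N\subset E,a,q)$ are constant, and $\SA$ defines a map to a Grassmannian. Over a smaller dense open set $W$, this map takes values in a single $G$-orbit, so it lifts \'etale locally to $G$. Thus the data, including $\SA$, are \'etale locally constant on $W$. Fix $y\in S$ such that $X\times\{y\}$ meets $W$. At this point $y$, let $\fn$ be the saturation of the image of $\fg\to\sHom(A,P/A)$.

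Let $(u_{ij})$ be a cocycle of $\fg$ for an affine cover $(U_i)$ of $X$. Gluing trivial deformations by $1+tu_{ij}$, with $t^2=0$, gives a first order deformation in $\SY$. It comes from a tangent vector to $S$ at $y$, so $A$ deforms with it. On $U_i$ the deformation of $A$ is given by a section $w_i$ of $\sHom(A,P/A)$, and $w_i-w_j$ is the image of $u_{ij}$.

\'Etale locally at a general point of $X$, the deformation has a second trivialization, in which $A$ is constant. The two trivializations differ by $1+tu$, with $u$ a section of $\fg$. Hence $w_i$ lies generically in the image of $\fg$, so it is a section of $\fn$.

This shows that $H^1(\fg)\to H^1(\fn)$ is zero. The map is also onto, because $\fg\to\fn$ has torsion cokernel. So $H^1(\fn)=0$, and \eqref{negative} forces $\fn=0$. Then the preimage of $A$ in $P''$ is $\fg$-invariant, hence distinguished. Since $\mu(A)\ge\mu(P)$, this contradicts the hypothesis.
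\end{proof}

\begin{corollary}\label{exist}
Let $g\ge2$. A general member of a nonsplit component of $\SN(k,n)$ has stable underlying bundle. \hfill$\Box$
\end{corollary}

\begin{proposition}\label{ss}
Let $\Sigma=\Sigma(s,n,\Gamma)$.

(i) In any genus, if $\Sigma$ contains a semistable point, then (c.1) holds. If $s\ge1$ and the point is stable, then (c.1) is strict.

(ii) Let $g\ge2$ and $s\ge1$, and assume (c.1). Let $\Sigma^*\subset\Sigma$ be the open set where the bundles $N,E,F$ are stable (for $\Gamma$ nonsplit), or where $N,E,E_1,E_2$ are stable (for $\Gamma$ split). Then $\Sigma^*$ contains a point of the closure of $\SN(r,\delta)$. All points of $\Sigma^*$ are semistable, and they are stable if (c.1) is strict.
\end{proposition}

\begin{proof}
Substituting the values of $e$ and $\alpha$ gives
$$
2r(\deg_\alpha N+\lambda)=r(n+2\lambda)+4s\tau-(r-s)\delta .
$$
So (c.1) says that $\deg_\alpha N+\lambda\le0$. This quantity is $f(N,E)$ in the nonsplit case and $f(E_1,E_1)$ in the split case. This proves (i).

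Under the hypotheses of (ii) we have $n<\delta$, so $\varepsilon>0$ and $\SY$ is defined. Moreover
$$
\mu(N)\le\alpha<\mu(E)<\mu(F).
$$
In the split case $\deg_\alpha E_2\le\deg_\alpha E_1\le\tau$. Since $r\ge3$, this gives
$$
\deg M_1\ge\deg M_2\ge\alpha+\tau>\mu(E),
$$
and hence $\mu(N)<\mu(E_i)<\mu(E)$. By lemma \ref{lange}, a general point of $\SY$ maps to $\Sigma^*$. At such a point $D$ is reduced, and $a$ is a transverse form of generic rank $s$ with zero residues. By proposition \ref{deform}(iii), the image point is in the closure of $\SN(r,\delta)$.

Now let $(E,Q)\in\Sigma^*$, and let $A\subset B$ satisfy $Q(A,B)=0$ and $(A,B)\neq(0,E)$.

\step{The nonsplit case}

If $\rk A+\rk B\le r$, then $f(A,B)<0$ by lemma \ref{triples}(ii). Otherwise put $\beta=\mu(N)$, and let $\bar A,\bar B$ be the images of $A,B$ in $F$. They are orthogonal, so $\rk\bar A+\rk\bar B\le k$. The semistability of $N$ and $F$ gives
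$$
\deg_\beta A+\deg_\beta B\le\deg_\beta\bar A+\deg_\beta\bar B\le k(\mu(F)-\beta)=\deg_\beta E .
$$
Hence $f(A,B)\le-(\alpha-\beta)(\rk A+\rk B-r)\le0$. The last inequality is strict if (c.1) is.

\step{The split case}

If $A\subset N$, write $f(A,B)=\deg_\alpha A-\deg_\alpha(E/B)$. We have $\deg_\alpha(E/B)>0$ unless $B=E$. We also have $\deg_\alpha A\le0$, with strict inequality if $A\ne0$ and (c.1) is strict. This gives the required inequality.

If $A\not\subset N$, the image of $A$ in $F$ is generically an isotropic line. So $A\subset B\subset E_i$ for some $i$. Since $E_i$ is stable, both $\deg_\alpha A$ and $\deg_\alpha B$ are at most $\max(0,\deg_\alpha E_i)$. This number is $\le\tau$, and it is $<\tau$ if (c.1) is strict.
\end{proof}

\subsection{S-equivalence and components}\label{sequiv}

For the rest of this section $g\ge2$. In \cite{G-S,S1,S2} the space $\Mbar$ is constructed as the GIT quotient of a parameter scheme $Z^{ss}$ by $\mathrm{SL}(V)$. The stabilizer in $\mathrm{PGL}(V)$ of a point is $\operatorname{Aut}(E,Q)/\{\pm1\}$. We will use the following standard consequences.

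The semistable points form an open substack $\SQ^{ss}\subset\SQ$ of finite type. The map $\SQ^{ss}\to\Mbar$ is surjective, and it takes disjoint closed sets to disjoint closed sets. The stable points form the preimage of $\FM$; they are closed in $\SQ^{ss}$ and have finite automorphism groups. Let $\FM^0\subset\FM$ be the open set where the automorphism group is $\{\pm1\}$. By Luna's slice theorem \cite{L}, $Z^{ss}$ is a principal $\mathrm{PGL}(V)$-bundle over $\FM^0$. Hence $\SQ^{ss}\to\Mbar$ is a $\mu_2$-gerbe over $\FM^0$.

\begin{proof}[Proof of theorem I(i)]
A semistable point with $s=0$ has $\delta=n\ge0$. One with $s\ge1$ has $\delta>0$, by (c.1). Conversely, if $\delta\ge0$, then $\SN(r,\delta)$ has a nonsplit component. Its general point is stable by corollary \ref{exist} and lemma \ref{triples}.

If $\delta=0$, then $\SQ^{ss}$ is open in $\SN(r,0)$. By proposition \ref{ss}(i), corollary \ref{exist} and lemma \ref{triples}, it meets exactly the components with $\lambda=0$. These have disjoint closed irreducible images in $\Mbar$, and by \eqref{table} there is more than one.

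Let $\delta>0$. The closure of $\SN(r,\delta)$ is irreducible, and so is each stratum. By proposition \ref{ss}, every stratum that meets $\SQ^{ss}$ meets this closure inside $\SQ^{ss}$. Hence $\SQ^{ss}$ and $\Mbar$ are connected. The same argument with stable points applies to $\FM$.
\end{proof}

\begin{proof}[Proof of theorem II]
By propositions \ref{nondeg}, \ref{numerical} and \ref{ss}, the irreducible components of $\SQ^{ss}$ are the sets $\overline\Sigma\cap\SQ^{ss}$, where $\Sigma$ is $\SN(r,\delta)$ or one of the strata in the statement. Their images are closed and irreducible, and they cover $\Mbar$. We must check that no image is contained in another. For this it is enough to find, on each component, a closed point of $\SQ^{ss}$ that lies on no other component.

If $s=0$, or if (c.1) is strict, a general point of $\Sigma^\circ$ is stable. By lemma \ref{circ} it has the required property.

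Suppose that $s\ge1$ and that (c.1) is an equality. Starting from a point of $\Sigma^\circ\cap\Sigma^*$, we change the extension class to get a point $z\in\Sigma^\circ$ whose triple is a direct sum of stable triples with $\theta=0$.

If $\lambda=0$, then $\mu(N)=\alpha$, and we take $z=N\oplus F$. Its triple is
$$
(N\to0)\oplus(0\to N^\vee\otimes L)\oplus T(F,q).
$$
The first two summands are stable. Since $\mu(F)>\alpha$, the third is stable in the nonsplit case, by lemma \ref{triples}(iii). In the split case it is the sum of the two stable triples $(M_i\xrightarrow{\sim}M_i)$.

If $\lambda>0$, we take $z=E_1\oplus M_2$. Its triple is the sum of $T'=(E_1\to M_1)$ and the dual of $T'$. Here $\deg_\alpha E_1=\deg_\alpha M_2=\tau$, so $\theta(T')=0$. A nonzero subtriple $(A\to0)$ has $A\subset N$, so $\theta=\deg_\alpha A<0$. A proper saturated subtriple $(A\to M_1)$ has $\theta=-\deg_\alpha(E_1/A)<0$, because $E_1$ is stable of slope larger than $\alpha$. So $T'$ is stable.

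In both cases $z$ is semistable. Let $z'$ be a closed point of $\SQ^{ss}$ in the closure of $z$. For each stable summand $T_i$ of $T(z)$, semicontinuity gives
$$
\dim\Hom(T_i,T(z'))\ge\dim\Hom(T_i,T(z)).
$$
So $T(z)$ embeds in the socle of the semistable triple $T(z')$. The two have the same ranks, hence $T(z')\cong T(z)$. The triple determines $N$, which is its kernel, and $D$, which is the divisor of the torsion of its cokernel. Thus $z'$ has the same pair $(N,D)$ as $z$. By lemma \ref{circ} it lies on only one component of $\SQ$, and this is $\overline\Sigma$. This proves the bijection.

The criterion for meeting $\FM$ is proposition \ref{ss}. When it holds, and also when $s=0$, a general point of $\Sigma$ has $E$ stable and so lies over $\FM^0$. The dimension of the component is then given by \eqref{dim}, and the tangent space of $\FM$ is $\HH^1$. At such a point $\HH^0=0$. The cokernel of \eqref{complex} modulo torsion is $\Sym^2N^\vee\otimes L$, so $\HH^2=H^1(\Sym^2N^\vee\otimes L)$. On $\Sigma^\circ$ this bundle has no sections, since a nonzero section would be a transverse form. By \eqref{chi},
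$$
\dim\HH^1=\nu(r,\delta)+\dim\HH^2=\nu(r,\delta)-c(s,n)+sn .
$$
This proves theorem II, and also the first assertion of theorem I(iii).
\end{proof}

\subsection{Universal families}\label{univ}

We call a pair of integers $(r',d')$ \emph{admissible} if $r'>0$ and $\alpha<d'/r'\le\ell/2$. We say that $(r,d)$ is \emph{decomposable} if it is a sum of two admissible pairs.

\begin{lemma}\label{notfine}
If $(r,d)$ is decomposable, then $\FM$ is not fine.
\end{lemma}

\begin{proof}
Write $(r,d)=(r',d')+(r'',d'')$. The corresponding numbers $\delta',\delta''$ are nonnegative. By corollary \ref{exist} there are generically nondegenerate quadric bundles $(E',Q')$ and $(E'',Q'')$ of these types, with $E'$ and $E''$ stable. If the two types coincide, proposition \ref{nondeg} and its proof let us choose them with different determinants or different discriminants. By lemma \ref{triples}(iii) their triples are stable for our value of $\alpha$, and they are not isomorphic.

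Let $(E,Q)$ be their orthogonal sum. The only nonzero proper subtriples of $T(E,Q)$ with $\theta=0$ are the two summands. They correspond to $(A,B)=(E',E'')$ and $(E'',E')$, and in neither case is $A\subset B$. So $(E,Q)$ is stable.

The automorphism $(1,-1)$ acts on \eqref{complex}, and the anti-invariant part is
$$
\sHom(E',E'')\oplus\sHom(E'',E')\longrightarrow E'^\vee\otimes E''^\vee\otimes L .
$$
Its Euler characteristic is $-r'r''h-(r''\delta'+r'\delta'')/2<0$. Hence there is a nonzero $v\in\HH^1$ which the automorphism takes to $-v$. The deformations $v$ and $-v$ are isomorphic, so they define the same tangent vector to $\FM$. By linearity this vector is zero.

If $\FM$ were fine, $v$ would then be equivalent to the constant family. Over $\CC[t]/t^2$ line bundles are trivial and units are squares, so $v$ would be isomorphic to the constant family. This means $v=0$, a contradiction.
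\end{proof}

\begin{lemma}\label{simple}
If $(r,d)$ is not decomposable, then $\FM=\FM^0$.
\end{lemma}

\begin{proof}
Let $\varphi\ne\pm1$ be an automorphism of a stable $(E,Q)$. It has finite order, so $E$ is the sum of its eigenbundles $E_\zeta$, and $Q(E_\zeta,E_\xi)=0$ unless $\zeta\xi=1$. If some $\zeta\ne\pm1$ occurred, acting by $t$ on $E_\zeta$ and by $t^{-1}$ on $E_{\zeta^{-1}}$ would give infinitely many automorphisms. So $E$ is an orthogonal sum of nonzero bundles $E_+$ and $E_-$.

Stability gives $\deg_\alpha E_\pm=-f(0,E_\mp)>0$. It follows that $Q$ is nonzero on $E_\pm$, for otherwise $(E_\pm,E)$ would destabilize. The triples of $E_\pm$ are direct summands of $T(E,Q)$, so they are semistable. Thus $E_\pm$ are semistable quadric bundles for the positive parameters $\frac12\deg_\alpha E_\pm$. By theorem I(i), $\mu(E_\pm)\le\ell/2$. Hence $(r,d)$ is decomposable.
\end{proof}

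The remaining arguments use the weights of the scalars on line bundles, as Drezet and Narasimhan \cite{D-N} do for vector bundles.

\begin{lemma}\label{descent}
If $r$ or $d$ is odd, then $\FM^0$ is a fine moduli space for the stable quadric bundles with automorphism group $\{\pm1\}$.
\end{lemma}

\begin{proof}
The tautological family $\Sym^2\SE\to L\boxtimes H$ over $Z^{ss}$ is $\mathrm{GL}(V)$-equivariant, and the scalars act on $\SE$ with weight $1$. They act with weight $2$ on $H$, with weight $r$ on $\det\SE|_{\{x\}\times Z^{ss}}$, and with weight $d-rh$ on the determinant of cohomology of $\SE$. So some product of powers of these line bundles has weight $-1$. After twisting by it, the family is $\mathrm{PGL}(V)$-equivariant, and it descends to $\FM^0$.

Two families with the same classifying map to $\FM^0$ are \'etale locally isomorphic. The local isomorphisms form a $\mathbb G_m$-torsor, so the families differ by a line bundle on the base.
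\end{proof}

\begin{proof}[Proof of theorem I(ii)]
If $\gcd(r,d)>1$, then $(r,d)$ is decomposable. So the three lemmas show that $\FM$ is fine if and only if $(r,d)$ is not decomposable. This is the case for $r=1$.

Let $r\ge2$ and $\gcd(r,d)=1$, and write $\rho d-rd_0=1$. Among the fractions with denominator at most $r$, the two neighbours of $d/r$ are
$$
\frac{d_0}{\rho}=\frac dr-\frac1{r\rho}\qquad\text{and}\qquad\frac{d-d_0}{r-\rho}=\frac dr+\frac1{r(r-\rho)} .
$$
In any decomposition of $(r,d)$, one slope is at most the first neighbour and the other is at least the second. Hence $(r,d)$ is decomposable if and only if $(\rho,d_0)$ and $(r-\rho,d-d_0)$ are both admissible.

The first pair is admissible if and only if $d_0/\rho>\alpha$, that is, $2\rho\tau>1$. Since $\ell/2$ has denominator at most $r$, the second is admissible if and only if $d/r<\ell/2$. By coprimality, $d/r=\ell/2$ happens exactly when $r=2$ and $d=\ell$ is odd.
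\end{proof}

\begin{proof}[Proof of theorem I(iii)]
If $r$ or $d$ is odd, apply lemma \ref{descent}. Let both be even, and suppose that there is a universal family $\SE_U$ on a nonempty open subset $U$ of the main component. After shrinking $U$, its preimage is an open substack of $\SN(r,\delta)$ on which $E$ is stable. On this substack the spaces $\Hom(\SE_U,E)$ form a line bundle, on which the automorphism $-1$ acts as $-1$.

Since $\SN(r,\delta)$ is smooth and irreducible, this line bundle extends to any larger open substack of finite type, and $-1$ acts as $-1$ on every fibre of the extension. Now take the orthogonal sum of two copies of a point of $\SN(r/2,\delta/2)$. In its automorphism group, $-1$ is the commutator of $(1,-1)$ and the exchange of the two copies. So $-1$ acts trivially on the fibre over this point, a contradiction.
\end{proof}

\section{Properties of the moduli spaces}\label{props}

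\subsection{Irreducibility}

\begin{corollary}\label{irred}
Let $g\ge2$ and $\delta>0$. Then $\Mbar$ is reducible if and only if there is an $s$ with $1\le s<r$ such that
$$
rn_s+s(\delta+4\tau)\le r\delta\qquad\text{and}\qquad(s-1)n_s+(s+1)\delta\le s(s+1)h,
$$
where $n_s\in\{0,1\}$ is the residue of $(r-s)\ell$ modulo $2$. In particular, $\Mbar$ is irreducible if $\delta>(r-1)(g-1)$ or if $\delta+4\tau>r(g-1)$. For $\ell$ even, it is irreducible if and only if
$$
\Bigl\lceil\frac{\delta}{g-1}\Bigr\rceil(\delta+4\tau)>r\delta .
$$
\end{corollary}

\begin{proof}
Conditions (c.1) and (c.2) remain true when we replace $n$ by $n_s$ and $\Gamma$ by a nonsplit component. They then become the two inequalities in the statement. Condition (c.2) gives $\delta\le sh$, and for $n\le1$ this implies (c.3). This proves the criterion. The other assertions follow from $\delta\le sh$ and $s(\delta+4\tau)\le r\delta$, which are the two inequalities when $n_s=0$.
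\end{proof}

Condition (c.3) cannot be dropped from theorem II. Take $g=2$, $L=\SO_X$, $r=13$, $d=-2$ and $\tau<1/12$. The stratum with $s=6$ and $n=2$ has stable general point and dimension $\nu(r,\delta)+2$, but it violates (c.3).

\subsection{Conic bundles}

Let $r=3$, $g\ge2$ and $\delta>0$. Besides the main component, of dimension $3g-3+2\delta$, there are components of two kinds. Those whose general conic is a pair of lines correspond to the components of $\SN(2,n)$ with
$$
\delta\le g-1,\qquad 3(n+2\lambda)+4\tau\le2\delta .
$$
Those whose general conic is a double line correspond to the components of $\SN(1,n)$ with
$$
n+3\delta\le6(g-1),\qquad 3n+8\tau\le\delta .
$$
In both cases (c.3) follows from these inequalities. The space $\FM$ is fine if and only if $d\equiv1\pmod3$ and $\tau\le1/2$, or $d\equiv2\pmod3$ and $\tau\le1/4$.

For example, take $L=\SO_X$. If $d=-1$, $g\ge3$ and $\tau<1/4$, then $\Mbar$ is connected and has $3\cdot2^{2g}$ irreducible components. One has dimension $3g+1$, there are $2^{2g+1}-1$ of dimension $4g-2$, and there are $2^{2g}$ of dimension $6g-5$. If $d=-2$, $g\ge5$ and $\tau<1/2$, the pairs of lines with $n=2$ form a nowhere reduced component.

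\subsection{Rational and elliptic curves}

In low genus there are no extra components. We do not treat universal families in these cases.

\begin{proposition}
Let $g\le1$. If $\delta>0$, then $\Mbar$ is irreducible or empty. For $g=1$ it is nonempty if and only if $\delta\ge0$. For $g=0$ it is nonempty if and only if $\alpha\le\lfloor d/r\rfloor$ and $2\lceil d/r\rceil\le\ell$.
\end{proposition}

\begin{proof}
If $h\le0$ and $\delta>0$, then $c(s,n)>0$ for all $s\ge1$. So $\SQ$ is irreducible by lemma \ref{lower} and proposition \ref{nondeg}.

For $g=1$, the condition $\delta\ge0$ is necessary by proposition \ref{ss}(i). It is sufficient by lemmas \ref{lange} and \ref{triples}, applied to a nonsplit component of $\SN(r,\delta)$.

For $g=0$, assume the two inequalities. Take an orthogonal sum of rank one quadric bundles of degrees $\lfloor d/r\rfloor$ and $\lceil d/r\rceil$, with total degree $d$. The triple of each summand is semistable, so the sum is semistable.

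Conversely, let $(E,Q)$ be semistable, with $E=\bigoplus\SO(a_i)$ and $a_1\ge\dots\ge a_r$. The pairs $(0,B)$ give $\alpha\le a_r\le\lfloor d/r\rfloor$. Suppose that $2a_1>\ell$. Then $A=\SO(a_1)$ is contained in $B=\ker(E\to A^\vee\otimes L)$. If $B=E$, then $f(A,B)=a_1-\alpha>0$. Otherwise $f(A,B)\ge2a_1-\ell>0$. Both contradict semistability, so $2\lceil d/r\rceil\le2a_1\le\ell$.
\end{proof}

\end{document}
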